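\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Parametric normal forms for Bogdanov--Takens singularity;\\[0.5ex] uniqueness, convergence and divergence}\\[2ex]
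Claude. Autonomous unpublished manuscript
\end{center}
\noindent\rule{\textwidth}{0.4pt}

\smallskip\noindent
We classify all perturbations of the generalized saddle-node case of Bogdanov--Takens singularity studied by Gazor and Moazeni, with no truncation and no non-degeneracy condition. For analytic systems, our parametric normal form and the normalizing transformations converge. The result extends to every Bogdanov--Takens singularity whose principal part is of node or focus type. The choice of the normal form terms is essential: we prove that the normal form of Gazor and Moazeni, continued to all orders, generically diverges.

\section{Introduction}

A planar vector field with linear part $-x\py$, over $\K=\mathbb R$ or $\mathbb C$, has the classical normal form
\[
-x\py+\sum_{k\ge r_1}\tilde a_ky^{k+1}\px+\sum_{k\ge s}\tilde b_ky^k(x\px+y\py).
\]
Gazor and Moazeni \cite{GM} treat the case $\tilde b_s\ne0$, $2s<r_1$, which they call the generalized saddle-node case. Put $n:=s+1$, and give $x$ and $y$ the grades $n$ and $1$. After a polynomial change of variables and a time rescaling, the part of lowest grade of such a field (its \emph{principal part}) is the member $\gamma=1$ of the family
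\begin{equation}\label{X}
X=X_\gamma:=-x\py+y^sE,\qquad E:=\gamma x\px+y\py .
\end{equation}
The substitution $z=y^n$ turns $X/y^s$ into the linear system $\dot x=\gamma x$, $\dot z=n(z-x)$. For $\gamma=1$ this is a resonant node. We allow any node or focus, that is,
\begin{equation}\label{P}
\gamma\in\K\setminus(-\infty,0],\qquad |\gamma|\le n .
\end{equation}
The field $X$ is the equation $\ddot y=(\gamma+n)y^s\dot y-\gamma y^{2s+1}$, and $(\gamma+n)^2/\gamma$ is invariant under $\gamma\mapsto n^2/\gamma$. Hence, over $\mathbb C$, condition \eqref{P} covers all principal parts $\ddot y=\beta y^s\dot y-\alpha y^{2s+1}$ with $\alpha\neq0$ and $\beta^2/\alpha\notin(-\infty,0]$. Real systems with nonreal $\gamma$ are treated in Proposition \ref{focus}.

We call $\gamma$ \emph{resonant} if $\kappa:=n/\gamma$ is an integer greater than $1$, and then put $m:=n(\kappa-1)$. Thus $m=s^2+s$ for $\gamma=1$. For nonresonant $\gamma$, every reference to $m$ is to be ignored. Let
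\[
J:=\{-2s-1,\dots,0\}\cup\{e\ge1: n\nmid e\}\cup\{m\}.
\]
For $e\geq1$ with $n\nmid e$, let $M_e$ be the monomial $x^ky^j$ with $nk+j=s+e$ and $0\le j<s$. Fix any $N$ with $n^2/|\gamma|-n\le N\le\infty$.

The main result, Theorem \ref{main}, brings every multi-parameter perturbation of a germ with principal part $X$ into the form
\begin{equation}\label{PNF}
\begin{gathered}
\dot x=\gamma xB+\sum_{e\in J,\ e\le N}a_e(\mu)y^{2s+1+e},\qquad \dot y=-x+yB,\\
B=y^s+\sum_{j=0}^{s-2}b_j(\mu)y^j+\sum_{e\in J,\ e>N}a_e(\mu)M_e ,
\end{gathered}
\end{equation}
where $b_j(0)=0$, and $a_e(0)=0$ for $e\le0$. Let $q$ be the least $e\ge1$ with $n\nmid e$ and $a_e(0)\ne0$. We can make $a_q$ constant and $a_{q+m}$ zero, and then \eqref{PNF} is \emph{unique} up to a constant scaling. When there is no such $e$, we determine the remaining freedom exactly. For finite $N$, the normal form and the transformations \emph{converge} whenever the given family is analytic.

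For $\gamma=1$, the terms with $e\le N$ are essentially those of \cite[Theorem 5.3]{GM}; see Remark \ref{compare}. That theorem gives a truncated normal form under a rank condition. It leaves out the case $r_1=s^2+3s$, $r_2\ge 2s^2+4s$ (in its notation), and it does not assert uniqueness or convergence. The most natural improvement would be a convergent version with $N=\infty$. Theorem \ref{div} shows that this is false, even without parameters.

Much is known about germs without parameters. Their formal normal forms were studied by Baider and Sanders \cite{BS} and completed by Str\'o\.zyna and \.Zo\l adek \cite{SZ03,SZ15}; the formal classification at $\mu=0$ is therefore not new. In \cite{SZ21} the latter authors state that their own normal form is analytic in the node and focus cases. We do not use that paper, and Theorem \ref{div} concerns only the terms chosen in \cite{GM}. Analytic classification and formal--analytic rigidity of resonant germs are studied in \cite{MS,FM}. A divergent normal form for a cusp appears in \cite{CS}. With parameters, the closest analytic result is due to Huzak \cite{Hu}, who extends the convergent Li\'enard forms of \cite{SZ02,Lo} to unfoldings. These forms are far from unique, so they do not classify. We know of no earlier analytic classification of arbitrary perturbations of the singularities \eqref{P}. It is an analogue of Brushlinskaya's theorem \cite{Br} for linear parts in the Poincar\'e domain, but it has functional moduli.

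Section \ref{sec2} solves the homological equation, and Section \ref{sec3} describes all the orbital normal forms of a family. Convergence is proved in Section \ref{sec4}. Section \ref{sec5} contains the main theorem and shows that its analytic consequences fail for every $\gamma<0$. Divergence is the subject of Section \ref{sec6}, and Section \ref{sec7} gives two examples.

\section{Algebraic structures}\label{sec2}

We use the grading of \cite{BS}. Let $\R_\nu$ be the span of the monomials $x^ky^i$ with $nk+i=\nu$, and let $\LL_e:=\R_{n+e}\px\oplus\R_{1+e}\py$. Then $X\in\LL_s$. Each parameter $\mu_i$ gets the grade $2n$. A \emph{family} is a formal vector field $w(x,y,\mu)$ such that $w(x,y,0)$ has principal part $X$. Equivalently, all terms of $w-X$ have grade greater than $s$.

\begin{defn}
A \emph{transformation} consists of a change of state variables $\Phi(x,y,\mu)$ with $\Phi(0,0,0)=0$ and a time rescaling $U(x,y,\mu)$ with $U(0,0,0)\neq0$. It maps $w$ to the \emph{equivalent} field $U\cdot(\Phi')^{-1}\,w\circ\Phi$, where $\Phi'$ is the Jacobian matrix in $(x,y)$.
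\end{defn}

The \emph{scaling} $\Lambda_c$ is given by $\Phi=(c^nx,cy)$ and $U=c^{-s}$. It multiplies $\LL_{s+e}$ by $c^e$. A \emph{generator} is a pair $g=(\phi,u)$ of a vector field and a function, acting by
\[
g*w:=[\phi,w]+uw .
\]
These operators form a Lie algebra. For $g$ of positive grade, $\Psi_g$ denotes the \emph{near-identity} transformation $(\id+\phi,1+u)$. The near-identity transformations form a group, which contains $\exp g$. Both $\Psi_g$ and $\exp g$ act as $w\mapsto w+g*w$, up to terms at least quadratic in $g$. Note that $(hw,w(h))*w=0$ for every function $h$.

Define the homological maps
\[
d_e:\LL_e\oplus\R_e\to\LL_{s+e},\qquad d_e(g):=g*X .
\]
A direct computation shows that their kernels contain
\[
\mathbf D:=(nx\px+y\py,\,-s)\quad\text{and}\quad \mathbf S:=\big(x^{\kappa-1}E,\ (1-\gamma)x^{\kappa-1}\big),
\]
of grades $0$ and $m$. For nonresonant $\gamma$ we set $\mathbf S:=0$. Put $\Sigma_\tau:=\exp(\tau\mathbf S)$.

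As in \cite{SZ15}, determinants reduce $d_e$ to a scalar operator. For any $v$,
\begin{equation}\label{det}
\det\big(v,(\phi,u)*v\big)=-L_v\det(v,\phi),\qquad L_vh:=v(h)-(\operatorname{div}v)h .
\end{equation}
The components of $X$ are coprime, so $\det(X,Y)=0$ only when $Y$ is a multiple of $X$. They generate the ideal $I=(p,y^{2s+1})$, where $p:=x-y^n$. Its homogeneous part $I_\nu$ is $0$ for $\nu<n$, is $\K py^{\nu-n}$ for $n\le\nu\le2s$, and is $\R_\nu$ for $\nu>2s$. By \eqref{det}, $\det(X,\cdot)$ identifies the cokernel of $d_e$ with the cokernel of
\begin{equation}\label{Lmap}
L:=L_X:I_{\nu}\to I_{\nu+s},\qquad \nu:=2n+e .
\end{equation}
Likewise, $\ker d_e$ modulo the generators $(hX,X(h))$ is identified with the kernel of \eqref{Lmap}. We have
\begin{equation}\label{Lmon}
L(x^ky^i)=c_{k,i}\,x^ky^{i+s}-i\,x^{k+1}y^{i-1},\qquad c_{k,i}:=\gamma(k-1)+i-n,
\end{equation}
and also $\det(X,\px)=p$ and $\det(X,E)=\gamma x^2$.

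For $e\in J$, let $W_e:=y^{2s+1+e}\px$ if $e\le N$, and $W_e:=M_eE$ if $e>N$. Let $\C_e$ be spanned by $W_e$ (when $e\in J$) and by $y^{s+e}E$ (when $-s\le e\le-2$). Put $\C:=\prod\C_e$. The systems \eqref{PNF} are exactly the families in $X+\C[[\mu]]$.

\begin{lem}\label{hom}
For every $e$ we have $\LL_{s+e}=\IM d_e\oplus\C_e$. The kernels of the maps $d_e$ are spanned by $\mathbf D$, $\mathbf S$ and the generators $(hX,X(h))$.
\end{lem}

\begin{proof}
We examine \eqref{Lmap} in four ranges.

(i) Let $e\le-n$. For $e<-n$ the source is zero, and the target is spanned by $py^{2s+1+e}$ (or is zero if $e<-2s-1$). For $e=-n$ we have $Lp=\gamma y^{2s+1}$, and $py^s$ completes this to a basis.

(ii) Let $e=i-n$ with $1\le i\le s-1$, and write $z=y^n$. The source is spanned by $py^i$, and $L(py^i)=y^{i-1}(\gamma z^2-ip^2)$. The target consists of the quadratic forms in $(p,z)$ multiplied by $y^{i-1}$. The forms $\gamma z^2-ip^2$, $pz$ and $x^2=(p+z)^2$ are independent, since $\gamma+i\ne0$.

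In the remaining ranges $I_\nu=\R_\nu$. By \eqref{Lmon}, each monomial is congruent modulo $\IM L$ to a multiple of $y^{\nu+s}$. Moreover $Ly^\nu=-\nu py^{\nu-1}-(\gamma+n)y^{\nu+s}$. So the cokernel is spanned by $py^{\nu-1}=\det(X,y^{2s+1+e}\px)$.

(iii) Let $\nu=nl$ with $l\ge2$. The matrix of $L$ is square and triangular, with diagonal entries
\begin{equation}\label{diag}
\gamma(k-1)+n(l-k-1),\qquad 0\le k\le l .
\end{equation}
By \eqref{P}, it is singular exactly when $e=0$ or $e=m$. In these two cases $e\le N$, the corank is one, and the kernel comes from $\mathbf D$ or $\mathbf S$.

(iv) Let $e\ge-1$ and $n\nmid e$. Every monomial of $\R_\nu$ has $i\ge1$. The term of highest degree in $x$ then shows that $L$ is injective, and counting dimensions gives a one-dimensional cokernel. This settles the case $e\le N$.

Suppose that $e>N$. If $c_{k,i}=0$ for a monomial of $\R_\nu$, then $e=(n-\gamma)(k-1)$. This forces $0<\gamma<n$ and $1\le k-1\le n/\gamma$, so $e\le n^2/\gamma-n\le N$, a contradiction. Hence, for $h\neq0$, the term of lowest degree in $x$ of $Lh$ is divisible by $y^s$. Therefore $\gamma x^2M_e\notin\IM L$.
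\end{proof}

\begin{lem}\label{Sact}
Let $\gamma$ be resonant, $q\ge1$ and $n\nmid q$. Then $\mathbf S*W_q\equiv\theta_q W_{q+m}$ modulo $\IM d_{q+m}$, with $\theta_q\ne0$.
\end{lem}

\begin{proof}
Since $\mathbf S*X=0$, the operator $\mathbf S*$ maps $\IM d_q$ into $\IM d_{q+m}$. So it induces a map between two one-dimensional cokernels, and we must show that this map is nonzero. We have
\[
\mathbf S*(y^{s+q}E)=q\,x^{\kappa-1}y^{s+q}E,
\]
whose determinant with $X$ is $q\gamma x^{\kappa+1}y^{s+q}$. By \eqref{Lmon}, $(j+1)x^{k+1}y^j\equiv c_{k,j+1}x^ky^{j+n}$ modulo $\IM L$. Here $c_{k,j+1}>0$ if $k\ge1$ and $j\ge n$, and also if $k=0$ and $j\ge2n$. Thus $x^{\kappa+1}y^{s+q}$ is congruent to a positive multiple of a power of $y$, which spans the cokernel.
\end{proof}

\section{The orbital normal forms}\label{sec3}

Choose complements $\HH_e$ of $\ker d_e$, and put $\HH:=\prod\HH_e$.

\begin{lem}\label{first}
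For each family $w$ there is a unique $g\in\HH[[\mu]]$ of positive grade such that $\NF(w):=\Psi_gw$ has the form \eqref{PNF}. The map $\NF$ commutes with substitutions $\mu\mapsto\psi(\mu)$, $\psi(0)=0$. In the absence of parameters, $a_e$ is a polynomial of degree at most $e$ in the coefficients of $w-X$.
\end{lem}

\begin{proof}
Let $g_e$ be the part of $g$ of total grade $e$. The part of total grade $s+e$ of $\Psi_gw$ is $g_e*X$ plus a polynomial in $w-X$ and $g_1,\dots,g_{e-1}$. By Lemma \ref{hom}, exactly one $g_e$ puts this part in $\C[[\mu]]$. Uniqueness gives the second claim. The recursion is weighted homogeneous if the coefficients of $w$ of grade $s+j$ get the weight $j$. This gives the third claim.
\end{proof}

\begin{lem}\label{filt}
A transformation between two families is the product of a constant scaling and a near-identity transformation. This holds for every $\gamma\ne0,-n$.
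\end{lem}

\begin{proof}
Terms containing $\mu$ have positive grade, so we may set $\mu=0$. Let $(\Phi,U)$ map $w$ to $\tilde w$. Then $\tilde w(\Phi_2)=U\cdot w(y)\circ\Phi$, and the left side has grade at least $n$. If the lowest grade in $\Phi_1$ were $j<n$, the right side would contain a term of grade $j$. Hence $\Phi$ begins with $\Phi^0=(ax+by^n,cy)$, where $ac\ne0$, and $(\Phi^0,U(0))$ fixes $X$.

After a scaling, $c=1$. The identity $X(y)=-p$ gives $p\circ\Phi^0=p/U(0)$. The identity $X(p)=(\gamma+n)y^sp+\gamma y^{2s+1}$ then gives $U(0)=1$. So $\Phi^0=\id$.
\end{proof}

\begin{prop}\label{all}
The systems \eqref{PNF} equivalent to a family $w$ are exactly
\[
\Lambda_c\NF(\Sigma_\tau w),\qquad c,\tau\in\K[[\mu]],\quad c(0)\ne0 .
\]
\end{prop}

\begin{proof}
We claim that any transformation from $w$ to another family can be written as
\[
\Lambda_c\,\Psi_g\,\Sigma_\tau\exp\big(hw,w(h)\big),\qquad g\in\HH[[\mu]]\ \text{of positive grade}.
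\]
By Lemma \ref{filt} we may assume that the transformation is near-identity, and take $c(0)=1$. Increments $\delta c,\delta g,\delta\tau,\delta h$ change the product, at lowest grade, by
\[
\delta c\,\mathbf D+\delta g+\delta\tau\,\mathbf S+(\delta h\,X,X(\delta h)).
\]
By Lemma \ref{hom} this is an arbitrary generator. So the factors can be constructed grade by grade.

The last factor fixes $w$, and $\Lambda_c$ preserves the form \eqref{PNF}. Hence the image of $w$ has this form if and only if $\Psi_g\Sigma_\tau w=\NF(\Sigma_\tau w)$.
\end{proof}

For a germ $v$ without parameters, write $\NF(v)=X+\sum a_eW_e$ and define
\[
q(v):=\inf\{e\ge1: n\nmid e,\ a_e\ne0\}\in\mathbb N\cup\{\infty\}.
\]

\begin{lem}\label{second}
Let $\gamma$ be resonant, $v=\NF(v)$, $q=q(v)$ and $\tau\in\K$. If $q=\infty$, then $\NF(\Sigma_\tau v)=v$. Otherwise
\[
\NF(\Sigma_\tau v)=v+\tau\theta_qa_qW_{q+m}+\text{terms of higher grade}.
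\]
\end{lem}

\begin{proof}
Let $v_0:=X+a_mW_m$. The field $\Sigma_\tau v_0-v_0$ only has terms of grades $s+jm$ with $j\ge2$, and $\C_{jm}=0$ for these $j$. So the recursion of Lemma \ref{first} gives $g\in\HH$, with terms of grades $2m,3m,\dots$, such that $\Psi_g\Sigma_\tau v_0=v_0$. This proves the first claim.

If $q<\infty$, then $v-v_0$ begins with $a_qW_q$. Transformations act linearly on vector fields, so
\[
\Psi_g\Sigma_\tau v=v+\tau a_q\,\mathbf S*W_q+\text{terms of grade greater than }s+q+m .
\]
Thus the recursion for $\Sigma_\tau v$ produces the same $g$ below the grade $q+m$. Lemma \ref{Sact} gives the result at that grade.
\end{proof}

By Proposition \ref{all} and Lemma \ref{second}, $q(v)$ is an invariant of the equivalence class of $v$. It does not depend on $N$, because both choices of $W_q$ span the same cokernel.

\section{Convergence}\label{sec4}

In this section $N$ is finite. We show that the homological equation gains one derivative and then apply the implicit function theorem. This is the ``big denominators'' mechanism behind Poincar\'e's theorem; see \cite{St} for a general treatment.

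By \eqref{P} there is an $\epsilon\in(0,1)$ such that $|c_{k,i}|\ge\epsilon(nk+i)$ whenever $nk+i$ is large. Put
\[
\Big\|\sum f_{ki}x^ky^i\Big\|:=\sum|f_{ki}|(\epsilon/2)^k .
\]
For vector fields we add the norms of the components. For series in $\mu$ we add the norms of the coefficients. The letter $C$ denotes constants independent of the grade.

\begin{lem}\label{est}
The spaces $\HH_e$ can be chosen so that, for all $(\phi,u)\in\HH_e$ and $W\in\C_e$,
\[
(1+|e|)\|\phi\|+\|u\|+\|W\|\le C\|d_e(\phi,u)+W\| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{hom} it suffices to treat large $e$. Let $\nu=2n+e$, $h\in\R_\nu$ and $r\in\det(X,\C_e)$. The first terms in \eqref{Lmon} contribute to $Lh$ a multiple of $y^s$ of norm at least $\epsilon\nu\|h\|$. The second terms contribute at most $\frac\epsilon2\nu\|h\|$. No monomial of $r$ is divisible by $y^s$. Hence
\begin{equation}\label{key}
\nu\|h\|+\|r\|\le C\|Lh+r\| .
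\end{equation}

Given $Y\in\LL_{s+e}$, write $\det(X,Y)=-Lh+\det(X,W)$ with $W\in\C_e$. By \eqref{key}, $\nu\|h\|+\|W\|\le C\|Y\|$. Split $h$ linearly as $x^2h_1+y^{2n}h_2$ with $\|h_1\|+\|h_2\|\le C\|h\|$. Fix $\phi_0\in\LL_0$ with $\det(X,\phi_0)=y^{2n}$, and put $\phi:=h_1E/\gamma+h_2\phi_0$. Then $\det(X,\phi)=h$ and
\[
\|[\phi,X]\|\le C\nu\|\phi\|\le C\|Y\| .
\]
By \eqref{det}, $Y-W-[\phi,X]=uX$ for some $u$. The identity $uy^{2n}=\det(uX,\phi_0)$ gives $\|u\|\le C\|Y\|$. The pair $(\phi,u)$ depends linearly on $Y-W\in\IM d_e$, and we let $\HH_e$ consist of these pairs.
\end{proof}

For finite $N$ we use this choice of $\HH$ from now on.

\begin{prop}\label{conv}
If $w$ is analytic, then the generator $g$ of Lemma \ref{first} and $\NF(w)$ are analytic in $(x,y,\mu)$.
\end{prop}

\begin{proof}
The equation $\Psi_{(\phi,u)}w=X+W$ reads
\begin{equation}\label{ift}
(1+\phi')(X+W)-(1+u)\,w\circ(\id+\phi)=0 .
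\end{equation}
Take as unknowns $(\phi,u)\in\HH[[\mu]]$ of positive grade and $W\in\C[[\mu]]$ of grade greater than $s$. Give them the Banach norm
\[
\sum_e(1+|e|)\|\phi_e\|+\|u\|+\|W\|,
\]
where $\phi_e$ is the component in $\LL_e[[\mu]]$. This norm controls $\|\phi'\|$. Give $w-X$ the $\ell^1$ norm of the polydisc with radius $2$ in $x,y$ and radius $1$ in $\mu$.

The norm $\|\cdot\|$ is submultiplicative, and $\|x\|,\|y\|\le1$. So for $\|\phi\|<1/2$, the left side of \eqref{ift} is an analytic map of $(\phi,u,W,w)$. Its values lie in the Banach space of fields of grade greater than $s$ with finite norm. It vanishes at $(0,0,0,X)$, where its derivative in the unknowns is $W-(\phi,u)*X$. This derivative is an isomorphism by Lemmas \ref{hom} and \ref{est}. Thus \eqref{ift} has a solution of finite norm when $w$ is close to $X$. By uniqueness, it is the solution of Lemma \ref{first}.

For a general analytic $w$, consider $\Lambda_cw(x,y,c^{2n}\mu)$. This operation multiplies the terms of total grade $s+e$ by $c^e$, so the result tends to $X$ as $c\to0$. Undoing it preserves $\HH[[\mu]]$, $\C[[\mu]]$ and convergence.
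\end{proof}

\section{Parametric normal form}\label{sec5}

We can now state and prove the main theorem.

\begin{thm}\label{main}
Assume \eqref{P}. Let $w$ be any family, let $v:=w|_{\mu=0}$, and let $q:=q(v)$.
\begin{enumerate}
\item[\rm(a)] The family $w$ is equivalent to a system \eqref{PNF}. If $q<\infty$, we may require that $a_q$ is a nonzero constant and, for resonant $\gamma$, that $a_{q+m}=0$.
\item[\rm(b)] Two systems satisfying these requirements are formally equivalent if and only if one is the image of the other under a constant scaling. Such a scaling acts by $a_e\mapsto c^ea_e$ and $b_j\mapsto c^{j-s}b_j$.
\item[\rm(c)] If $q=\infty$, then $v$ is equivalent to $X+a_m(0)W_m$. The normal forms of $w$ are exactly the systems $\Lambda_{c(\mu)}\NF(\Sigma_{\tau(\mu)}w)$.
\item[\rm(d)] If $N<\infty$ and $w$ is analytic, then the system and the transformation in {\rm(a)} can be taken analytic in $(x,y,\mu)$.
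\end{enumerate}
\end{thm}

\begin{proof}
For $q=\infty$, everything follows from Lemma \ref{first} and Propositions \ref{all} and \ref{conv}. Let $q<\infty$. By Lemma \ref{first} and Proposition \ref{conv} we may assume that $w=\NF(w)$.

Suppose that $\gamma$ is resonant. By Lemma \ref{second}, the coefficient of $W_{q+m}$ in $\NF(\Sigma_\tau v)$ is an affine function of $\tau\in\K$ with nonzero slope. Let $\tau_0$ be its zero. Regard $\tau-\tau_0$ as one more parameter, and let $a_e(\tau,\mu)$ be the coefficients of $\NF(\Sigma_\tau w)$. By the implicit function theorem, $a_{q+m}(\tau,\mu)=0$ has exactly one solution $\tau(\mu)$ with $\tau(0)=\tau_0$. Since $\NF$ commutes with substitutions, this is the only $\tau\in\K[[\mu]]$ for which $\NF(\Sigma_\tau w)$ has no term in $W_{q+m}$.

Whether or not $\gamma$ is resonant, the scaling with $c(\mu)=(a_q(0)/a_q(\mu))^{1/q}$ now makes $a_q$ constant. This proves (a).

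The transformation $\Sigma_\tau$ is the flow of a polynomial generator vanishing at the origin. So it is analytic near $(x,y,\tau)=(0,0,\tau_0)$. Proposition \ref{conv} and the analytic implicit function theorem give (d).

For (b), let $w$ and $\tilde w$ be equivalent and satisfy the requirements. They have the same $q$, and $\tilde w=\Lambda_c\NF(\Sigma_\tau w)$ by Proposition \ref{all}. In the resonant case, the uniqueness of $\tau$ gives $\tau=0$. Thus $\tilde w=\Lambda_cw$ in both cases. Comparing the coefficients of $W_q$ shows that $c^q$, and hence $c$, is constant.
\end{proof}

\begin{rem}\label{compare}
Coefficients of \eqref{PNF} with independent differentials at $\mu=0$ can be taken as new parameters. For $\gamma=1$, this and a truncation give the form of \cite[Theorem 5.3]{GM}, whose index $j$ is our $e+2s$, with two differences. First, the parameter attached there to $a_q$ is removable. Second, the list of terms in that theorem omits $y^{2s+1}\px$, although this term appears in \cite[Proposition 6.2]{GM}. It changes the value of $\gamma$, and by (b) it cannot be removed. The use of $\mathbf S$ to eliminate one further term is taken from \cite{BS,GM}.
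\end{rem}

\begin{cor}\label{rigid}
Assume \eqref{P}. If two analytic families are formally equivalent, then they are analytically equivalent. The same holds when invertible reparametrizations are allowed.
\end{cor}

\begin{proof}
Take $N<\infty$. Let $\tilde w$ be formally equivalent to $w(x,y,\psi(\mu))$; for the first claim, $\psi$ is fixed to be the identity. By Proposition \ref{all}, the coefficients of $\NF(\tilde w)$ and $\NF(\Sigma_\tau w)$ satisfy
\[
\tilde a_e(\mu)=c^ea_e(\tau,\psi),\qquad \tilde b_j(\mu)=c^{j-s}b_j(\tau,\psi)
\]
for some formal $c(\mu)$ and $\tau(\mu)$. By Proposition \ref{conv}, these equations are analytic in $(\mu,c,\tau,\psi)$ at $(0,c(0),\tau(0),0)$. The ring of analytic germs is Noetherian, so finitely many of them imply the rest.

Artin's theorem \cite{Ar} states that a formal solution of a finite analytic system agrees, to any prescribed order, with a convergent solution. Agreement to first order keeps $\psi$ invertible. Proposition \ref{conv} then provides the analytic equivalence.
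\end{proof}

The real principal parts with $0<\beta^2/\alpha<4n$ have nonreal $\gamma$. They can be written as
\begin{equation}\label{Xf}
X=ny^s(\lambda x+y^n)\px+(\lambda y^n-x)\py,\qquad \lambda>0,
\end{equation}
for which $\beta=2n\lambda$ and $\alpha=n(1+\lambda^2)$.

\begin{prop}\label{focus}
For \eqref{Xf} and all large $N$, the nonresonant statements of Theorem \ref{main} and Corollary \ref{rigid} hold over $\mathbb R$, with the normal form
\[
X+\sum_{e\in J,\ e\le N}a_e(\mu)y^{2s+1+e}\px+(B-y^s)\,x\px .
\]
\end{prop}

\begin{proof}
Put $p:=x-\lambda y^n$. A complex rescaling of $p$ and of time turns $X$ into a nonresonant $X_\gamma$, and multiplies $\px$ by a constant. In range (ii) of Lemma \ref{hom}, the three forms become $\alpha z^2-ip^2$, $pz$ and $px$, which are independent. So it only remains to prove \eqref{key} for large $e$, in a suitable norm. That estimate also shows that $M_ex\px\notin\IM d_e$.

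Let $Y:=(\lambda x+z)\px+(\lambda z-x)\partial_z$ and
\[
\Omega:=\{(x,z)\in\mathbb C^2:|x|^2+|z|^2\le1,\ |x|\le\theta\}.
\]
Choose $\theta<1$ so close to $1$ that $|z|\le\lambda|x|/2$ on the face $|x|=\theta$. Then $e^{-tY}\Omega\subset e^{-\lambda t/2}\Omega$ for $t\ge0$. Give $\R_\nu$ the supremum norm on $\{(x,y):(x,y^n)\in\Omega\}$, and add these norms over the grades. The resulting norm is submultiplicative. Cauchy's inequality, on the set dilated by $\Lambda_{1+1/\nu}$, bounds differentiation on $\R_\nu$ by $C\nu$. The slices $x=\mathrm{const}$ are discs with radii bounded below, so Taylor division by any fixed power of $y$ is bounded. Together with \eqref{key}, these are the only properties of the norm used in Section \ref{sec4}.

Write $h\in\R_\nu$ as $y^jh_0(x,z)$, with $0\le j<n$ and $h_0$ homogeneous of degree $l$. The formula $h_0=\int_0^\infty(Yh_0)\circ e^{-tY}dt$ gives $\lambda l\|h_0\|\le2\|Yh_0\|$. Furthermore,
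\[
Lh+r=y^{j-1}\big(nzYh_0-(jp+2n\lambda z)h_0+c\,px^l\big),
\]
where the last term is $r$, and $c=0$ if $j=0$. Setting $z=0$ in the bracket gives $\|r\|\le C(\|Lh+r\|+\|h\|)$. It follows that $l\|h\|+\|r\|\le C(\|Lh+r\|+\|h\|)$, which is \eqref{key} for large $l$.
\end{proof}

No negative $\gamma$ can be added to \eqref{P}. The proof uses the classical accumulation of resonant parameter values; compare \cite[\S36]{Arn}.

\begin{prop}\label{sharp}
For every $\gamma<0$, some analytic one-parameter perturbation of $X_\gamma$ is formally, but not analytically, equivalent to $X_{\gamma+\mu}$.
\end{prop}

\begin{proof}
Let $w=X_{\gamma+\mu}+\mu^2\sum Y_e$, where $Y_e\in\LL_{s+e}$ and $e$ runs over the positive multiples of $n$. Consider the entries \eqref{diag} for $X_{\gamma+\mu}$ and $l\geq3$. At most one of them vanishes at $\mu=0$, and its zero is simple. Hence $\mu L^{-1}$ has entries in $\K[[\mu]]$. So the lowest perturbing term can be removed by a generator divisible by $\mu$. The new terms are again divisible by $\mu^2$, and their grades in $(x,y)$ are congruent to $s$ modulo $n$. By iteration, $w$ is formally equivalent to $X_{\gamma+\mu}$.

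Choose nonzero $\mu_j\to0$ such that $\gamma_j:=\gamma+\mu_j$ is rational, negative and different from $-n$. For $X_{\gamma_j}$, an entry \eqref{diag} vanishes for infinitely many $l$. So there are multiples $e_1<e_2<\cdots$ of $n$ and arbitrarily small fields $Z_j\in\LL_{s+e_j}$ outside the image of the homological map of $X_{\gamma_j}$.

Two fields with principal part $X_{\gamma_j}$ whose difference begins with $\mu_j^2Z_j$ cannot both be equivalent to $X_{\gamma_j}$. Otherwise, by Lemma \ref{filt}, some $\Psi_g$ would map $X_{\gamma_j}$ to $X_{\gamma_j}+\mu_j^2Z_j+\cdots$. As long as the lowest term of $g$ has grade below $e_j$, it annihilates $X_{\gamma_j}$ and can be cancelled by its exponential. Thus $Z_j$ would lie in the image.

We can therefore choose $Y_{e_j}\in\{0,Z_j\}$ successively, with all other $Y_e$ zero, so that $w$ is analytic and $w|_{\mu=\mu_j}$ is never equivalent to $X_{\gamma_j}$ at the origin. An analytic equivalence of the families would give such an equivalence for large $j$, because the origin is the only zero of $X_{\gamma_j}$.
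\end{proof}

\section{Divergence}\label{sec6}

In this section $\gamma=1$, $N=\infty$, and there are no parameters. Fix an analytic germ $v=X+a(y)\px$ in the normal form of Theorem \ref{main}(a), with $q<\infty$. In the coordinates $(p,y)$,
\[
v=-p\,\py+\big(fp+y^{2s+1}G\big)\partial_p,\qquad f:=(n+1)y^s,\qquad G=1+a_my^m+a_qy^q+O(y^{q+1}).
\]
We first find the asymptotics of the functions of $y$ that can be removed from $v$ to first order. We then show that the linearized normal form has no uniform radius of convergence. A polynomial argument transfers this to the nonlinear problem. The three lemmas below are over $\mathbb C$.

\begin{lem}\label{rel}
On some disc about $y=0$ there are holomorphic functions $T=y^n+O(y^{n+1})$, $A$ and
\[
V_k=T^k(A+\varepsilon_k),\qquad A(0)\ne0,\quad |\varepsilon_k|\le C/k,
\]
with the following properties. The function $T$ is not a function of $y^n$. For large $k$, we have $(V_k'/y^s)'\px=g_k*v$ for a formal generator $g_k$ of grade at least $n(k-3)$.
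\end{lem}

\begin{proof}
\emph{Step 1: construction.} The orbit of $v$ through $(p,y)=(H,0)$ is $p=H\,R(y^n/H,y)$. Here $R(\zeta,y):=\varrho(1)$, where
\begin{equation}\label{ode}
\frac{d\varrho}{d\theta}=-(n+1)\zeta\theta^s-\frac{\zeta^2\theta^{2s+1}G(\theta y)}{\varrho},\qquad\varrho(0)=1 .
\end{equation}
The function $R$ is holomorphic near $(0,0)$, and $R(0,y)=1$. Write $p_H=\partial p/\partial H$. In the coordinates $(H,y)$ we have $v=-p\,\py$ and $dp\wedge dy=p_H\,dH\wedge dy$. Hence $\tilde h:=H^{k-2}p\,p_H$ satisfies $L_v\tilde h=0$. Both $H/p$ and $p_H$ are holomorphic functions of $(y^n/p,y)$, so
\[
\tilde h=\sum_{j\le k-1}h_j(y)p^j,\qquad h_j=O(y^{n(k-1-j)}).
\]
Now
\[
L_v(h_jp^j)=-h_j'p^{j+1}+(j-1)fh_jp^j+j\,y^{2s+1}Gh_jp^{j-1}.
\]
It follows that $L_v\sum_{j\ge0}h_jp^j=h_{-1}'$. Thus $h:=\sum_{j\ge0}h_jp^j+h_{-1}'/f$ has grade at least $n(k-1)$ and satisfies
\[
L_vh=-p\,(h_{-1}'/f)' .
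\]
Since $I_\nu=\R_\nu$ for $\nu>2s$, we can solve $h=\det(v,\phi)$ grade by grade, with $\phi$ of grade at least $n(k-3)$. The components of $v$ are coprime. So \eqref{det} gives $(h_{-1}'/f)'\px=(\phi,u)*v$ for some $u$, also of grade at least $n(k-3)$.

We shall take for $V_k$ a constant multiple of $h_{-1}$. Integration over a large circle gives
\begin{equation}\label{coef}
h_{-1}=\frac1{2\pi i}\oint H^{k-2}p\,p_H^2\,dH=y^{nk}\,[\zeta^k]K,\qquad K:=R\,(R-\zeta R_\zeta)^2,
\end{equation}
where $[\zeta^k]$ denotes the Taylor coefficient.

\emph{Step 2: the case $y=0$.} Here $\varrho(\theta)=R(\zeta\theta^n,0)$. Substitution in \eqref{ode} verifies that
\[
R(\zeta,0)=\frac{\xi(n\xi^s-1)}{s},\qquad\text{where}\quad \zeta=\frac ns(\xi-\xi^n),\quad \xi(0)=1 .
\]
The critical points of $\xi\mapsto\zeta$ are given by $\xi^s=1/n$, and all critical values have modulus $\zeta_*:=n^{-1/s}$. So $\xi(\zeta)$ is holomorphic for $|\zeta|<\zeta_*$ and continuous on the closed disc.

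On the circle $|\xi|=\zeta_*$ we have $|\zeta|\ge\zeta_*$. Hence $|\xi(\zeta)|>\zeta_*$ in the open disc, and therefore $|1-\xi^s|<s/n$. Thus $\xi$ is the principal $s$-th root of $\xi^s$. Consequently, the only point of the closed disc where $\xi^s=1/n$ is $\zeta=\zeta_*$. At all other points $R(\zeta,0)$ is holomorphic and nonzero. It is positive on $[0,\zeta_*)$ and tends to $0$ at $\zeta_*$.

\emph{Step 3: the singularity for small $y$.} By Step 2 and holomorphic dependence on parameters in \eqref{ode}, $R$ is holomorphic near $(\zeta,0)$ whenever $|\zeta|\le\zeta_*$ and $\zeta\ne\zeta_*$. Near $(\zeta_*,0)$ we use the system
\begin{equation}\label{sys}
\dot\theta=\varrho,\qquad\dot\varrho=-(n+1)\zeta\theta^s\varrho-\zeta^2\theta^{2s+1}G(\theta y).
\end{equation}
For $(\zeta,y)=(\zeta_*,0)$, the orbit of $(0,1)$ runs through the positive quadrant to the point $(1,0)$, where $\dot\varrho=-\zeta_*^2$. So for nearby parameters, this orbit is a holomorphic graph $\theta=\Theta(\varrho,\zeta,y)$ near $(1,0)$. On $\varrho=0$ we have $\Theta_\varrho=0$ and $\Theta_{\varrho\varrho}\ne0$. Also $\Theta(0,\zeta,0)=(\zeta_*/\zeta)^{1/n}$. Hence the equation $\Theta=1$ is equivalent to
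\[
\zeta=Z(y)\big(1-\varrho^2Q(\varrho,y)\big),\qquad Z(0)=\zeta_*,\quad Q(0,0)\ne0,
\]
with $Z$ and $Q$ holomorphic. Put $\eta:=\zeta/Z(y)$. Near $\eta=1$, it follows that $R$ is a holomorphic function of $(\sqrt{1-\eta},y)$, with a simple zero in the first variable.

By compactness there is an $\epsilon_1>0$ such that $K$ is holomorphic for small $y$ and $|\eta|<1+2\epsilon_1$, $\eta\notin[1,\infty)$. Near $\eta=1$, uniformly in $y$,
\[
K=A(y)(1-\eta)^{-1/2}+A_1(y)+O(|1-\eta|^{1/2}),\qquad A(0)\ne0 .
\]
We apply Cauchy's formula on the boundary of the slit disc of radius $1+\epsilon_1$, as in \cite{FO}. The remainder contributes $O(k^{-3/2})$ to $[\eta^k]K$. On the other hand $\beta_k:=[\eta^k](1-\eta)^{-1/2}\sim(\pi k)^{-1/2}$. By \eqref{coef}, the functions
\[
T:=\zeta_*y^n/Z(y),\qquad V_k:=\zeta_*^kh_{-1}/\beta_k
\]
have the required form.

\emph{Step 4: $T$ is not a function of $y^n$.} In \eqref{sys}, put $\zeta=\zeta_*$ and replace $G(\theta y)$ by $1+\delta\theta^q$. Let $(\theta_\delta,\varrho_\delta)$ be the derivative of the solution at $\delta=0$. Then $\Delta:=\dot\theta\varrho_\delta-\dot\varrho\,\theta_\delta$ satisfies
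\[
\dot\Delta=-(n+1)\zeta_*\theta^s\Delta-\zeta_*^2\theta^{2s+1+q}\varrho,\qquad\Delta(0)=0 .
\]
So $\Delta<0$ at the point $(1,0)$, where $\Delta=\zeta_*^2\theta_\delta$. Thus the abscissa of the crossing with $\varrho=0$ has a nonzero derivative in $\delta$.

Let $Z_0$ be the function $Z$ that belongs to $G=1+a_my^m$. It is a function of $y^n$. By the computation above, $Z-Z_0$ has order exactly $q$. Since $n\nmid q$, the proof is complete.
\end{proof}

We now use the coordinate $t:=T^{1/n}=y+\cdots$. For $\omega^n=1$, let $\sigma_\omega(t)=\omega t+\cdots$ be the rotation $y\mapsto\omega y$ in this coordinate. Let $\Gamma$ be the set of those $\omega$ for which $\sigma_\omega$ is linear. By Lemma \ref{rel}, some $\omega$ is not in $\Gamma$.

\begin{lem}\label{cycle}
For every small $t_0\ne0$ there is a $t$ with $t^n=t_0^n$ such that $|\sigma_\omega(t)|<|t|$ for all $\omega\notin\Gamma$.
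\end{lem}

\begin{proof}
Suppose not. For each root $t$ of $t^n=t_0^n$, choose $\omega\notin\Gamma$ with $|\sigma_\omega(t)|\ge|t|$, and pass from $t$ to $\omega t$. This leads to a cycle $t_{j+1}=\omega_jt_j$, $t_{l+1}=t_1$, with $l\le n$. Put $\eta_j:=t_j/t_1$ and
\[
\tau_j(t):=\eta_{j+1}^{-1}\sigma_{\omega_j}(\eta_jt).
\]
These germs are tangent to the identity and different from it. They satisfy $\tau_l\circ\dots\circ\tau_1=\id$ and $|\tau_j(t_1)|\ge|t_1|$.

Let $b$ be the largest integer such that $\tau_j(t)=t+O(t^{b+1})$ for all $j$. The functions $c_j(t):=\tau_j(t)^{-b}-t^{-b}$ are holomorphic, and not all of them vanish at $0$. Telescoping gives $\sum_j c_j\circ\tau_{j-1}\circ\dots\circ\tau_1=0$, so $\sum_j c_j(t)=O(t^{b+1})$. Therefore, for small $t\ne0$,
\[
\sum_j\big(|\tau_j(t)|^{-2b}-|t|^{-2b}\big)=\sum_j|c_j(t)|^2+O(|t|)>0 .
\]
Only finitely many sequences $(\omega_j)$ can occur. For small $t_0$, this contradicts $|\tau_j(t_1)|\ge|t_1|$.
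\end{proof}

Write $\langle V\rangle:=\frac1n\sum_\omega V(\omega y)$. Fix a large $k_0$. Then $V_k$ has order exactly $nk$ for $k\ge k_0$. So for each polynomial $\U\in y^{nk_0}\mathbb C[y^n]$ there is a unique formal series
\[
V_\U=\sum_{j\ge k_0}c_jV_j\qquad\text{with}\qquad\langle V_\U\rangle=\U .
\]

\begin{lem}\label{nodisc}
There is no disc about $0$ on which all the series $V_\U$ converge.
\end{lem}

\begin{proof}
Suppose that there is one. Fix $r>0$ so small that all $V_\U$, all $\varepsilon_j$ and $A^{\pm1}$ are holomorphic on $|t|\le2r$. We also require that Lemma \ref{cycle} holds on $|t|=r$ and that $\sum_{\omega\in\Gamma}A(\omega t)\ne0$ there. By compactness there is a $\vartheta<1$ such that
\[
\mathcal K:=\{t:|t|=r,\ |\sigma_\omega(t)|\le\vartheta r\text{ for all }\omega\notin\Gamma\}
\]
meets every set $\{t:t^n=t_0^n\}$ with $|t_0|=r$.

Let $\U$ have order $nk$, with $k$ large, and put $\psi(t):=\sum_{j\ge k}c_jt^{nj}$. The part of $V_\U/A$ made of powers of $t^n$ is obtained from $\psi$ by a triangular operator. In the $\ell^1$ norm of radius $r$, this operator differs from the identity by $O(1/k)$. The Neumann series therefore shows that $\psi$ converges absolutely on $|t|\le r$.

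Let $M:=\max_{|t|=r}|\psi|$. The Cauchy--Schwarz inequality and Parseval's identity give, on $|t|\le r$,
\[
|V_\U-A\psi|\le C\sum_{j\ge k}|c_j|r^{nj}/j\le Ck^{-1/2}M .
\]
Since $\psi$ is a function of $t^n$, the value $M$ is attained at some $t\in\mathcal K$. At this point the Schwarz lemma gives
\[
n\,\U=\sum_\omega V_\U(\sigma_\omega(t))=\psi(t)\sum_{\omega\in\Gamma}A(\omega t)+O\big((\vartheta^{nk}+k^{-1/2})M\big).
\]
Thus, for large $k$ and with $C$ independent of $\U$,
\begin{equation}\label{apriori}
|c_k|r^{nk}\le M\le C\max_{\mathcal K}|\U| .
\end{equation}

The product $\prod_\omega\omega^{-1}\sigma_\omega(t)=y^n+\cdots$ is a holomorphic function of $y^n$. Its modulus on $\mathcal K$ is at most $\vartheta r^n$. Since $r$ is small, one of its Taylor polynomials $\chi(y^n)$ satisfies $|\chi|\le\vartheta_1r^n$ on $\mathcal K$, with $\vartheta_1<1$. Take $\U=\chi^k$. Then $c_k=1/(A(0)+\varepsilon_k(0))$ tends to $1/A(0)$. But \eqref{apriori} gives $|c_k|\le C\vartheta_1^k$, a contradiction.
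\end{proof}

The passage to the nonlinear problem follows an idea of Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}.

\begin{thm}\label{div}
Let $v$ be as above, and let $l>2s+1+q+m$. Let $\mathcal E$ be the Fr\'echet space of entire functions of $y$ that have coefficients in $\K$ and are divisible by $y^l$. For all $u$ outside a meagre subset of $\mathcal E$, the normal form of $v+u\px$ in Theorem \ref{main}{\rm(a)}, with $N=\infty$, diverges.
\end{thm}

\begin{proof}
Write $\NF(v+u\px)=X+\sum F_e(u)W_e$. The coefficients with $e\le q+m$ are those of $v$. So this is the normal form in question, which is unique up to scaling. Each $F_e$ is a continuous polynomial of degree at most $e$, by Lemma \ref{first}. The set of $u$ with convergent normal form is the union of the closed sets
\[
\{u:|F_e(u)|\le \Upsilon^e\text{ for all }e\},\qquad \Upsilon\in\mathbb N .
\]
Suppose that one of these sets has an interior point $u_0$. Then there are $\epsilon_2\in(0,1)$ and a neighbourhood of $0$ such that, for $u$ in this neighbourhood,
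\[
|F_e(\sigma u_0+tu)|\le\Upsilon^e\qquad\text{for real }\sigma,t\text{ with }|\sigma-1|\le\epsilon_2,\ |t|\le1 .
\]
Recall the inequalities of Bernstein and Chebyshev. If a polynomial $P$ of degree at most $e$ is bounded by $1$ on $[-1,1]$, then $|P'(0)|\le e$, and $|P(\xi)|\le(2|\xi|)^e$ for real $|\xi|\ge1$. Applying them in $t$ and then in $\sigma$ gives
\[
|F_e'(0)u|\le e\,(2\Upsilon/\epsilon_2)^e .
\]
By linearity, the series $\dot F(u):=\sum (F_e'(0)u)W_e$ all converge on one fixed disc. This includes every complex polynomial $u$ divisible by $y^l$.

Differentiating the relation that defines $\NF$ gives $\dot F(u)=u\px+\dot g*v$ with $\dot g\in\HH$. We claim that $u\px+g*v=\dot F(u)$ whenever $g$ has grade greater than $m$ and $u\px+g*v\in\C$. Indeed, Lemma \ref{hom} gives $g=\bar g+(hv,v(h))$ with $\bar g\in\HH$. Then $(\bar g-\dot g)*v\in\C$, and the term of lowest grade shows that $\bar g=\dot g$.

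Take $k_0$ large, $u:=(\U'/y^s)'$ and $g:=-\sum c_jg_j$. By Lemma \ref{rel},
\[
u\px+g*v=\big((\U-V_\U)'/y^s\big)'\px .
\]
The series $\U-V_\U$ only contains powers $y^j$ with $n\nmid j$. Each of them gives a nonzero multiple of $W_{j-3n}$. So this field lies in $\C$, and it equals $\dot F(u)$. Hence all $V_\U$ converge on one disc, contrary to Lemma \ref{nodisc}.
\end{proof}

In particular, $v$ may be any sufficiently long truncation of a normal form with $q<\infty$. So no finite jet can guarantee convergence for $N=\infty$. By Theorem \ref{main}(d), the same germs have convergent normal forms for every admissible finite $N$.

\section{Examples}\label{sec7}

Let $s=1$ and $\gamma=1$. Then $n=m=2$, and $M_e=x^{(e+1)/2}$ for odd $e$.

\begin{exm}
The generic case is $q=1$, which is the case $(s,r_1)=(1,3)$ of \cite{GM}. Take $N=2$ and scale $a_1$ to $1$. Every analytic perturbation is analytically equivalent to exactly one system
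\begin{align*}
\dot x&=xy+y^4+a_{-3}(\mu)+a_{-2}(\mu)y+a_{-1}(\mu)y^2+a_0(\mu)y^3+a_2(\mu)y^5+x^4\varphi(x,\mu),\\
\dot y&=-x+y^2+x^3y\,\varphi(x,\mu).
\end{align*}
Here $a_{-3},\dots,a_0$ vanish at $\mu=0$, and otherwise the $a_e$ and $\varphi$ are arbitrary analytic germs. They form a complete set of analytic invariants. If the terms containing $\varphi$ are traded for $y^8\px,y^{10}\px,\dots$, as in \cite{GM}, the resulting series generically diverges in the sense of Theorem \ref{div}.
\end{exm}

\begin{exm}
The system $\dot x=xy+y^5+y^8$, $\dot y=-x+y^2$ has $r_1=4$ and $r_2=7$, so it is not covered by \cite{GM}. Here $q=5$. Take $N=7$; the term $y^{10}\px$ is then removed. Every analytic perturbation is analytically equivalent to exactly one system
\begin{align*}
\dot x&=xy+y^8+\sum_{e=-3}^{2}a_e(\mu)y^{e+3}+x^6\varphi(x,\mu),\\
\dot y&=-x+y^2+x^5y\,\varphi(x,\mu),
\end{align*}
where $a_2(0)=1$, while $\varphi$ and the other $a_e$ vanish at $\mu=0$.
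\end{exm}

\end{document}
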